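\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\C#1{\left|#1\right|}
\def\nul{\varnothing}

\begin{document}

\title{Recognizing the chromatic number requires\\ cards with $n-o(n)$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deleting $\ell$ vertices from an $n$-vertex graph in all possible ways produces
its {\it $(n-\ell)$-deck}. Tutte proved that this deck determines the chromatic
number when $\ell=1$. We prove that it fails to do so for some $\ell$
asymptotic to $n/\log_2 n$, so the cards needed to determine the chromatic
number have $(1-o(1))n$ vertices. For fixed $k\ge3$, recognizing
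$k$-colorability requires $n\ge k\ell-O_k(1)$; previously only the coefficient
$2$ was known to be necessary. For regular graphs we show that $k\ell-O_k(1)$ is
the true threshold. Recognizing Hamiltonian graphs also requires cards with
$(1-o(1))n$ vertices.
\end{abstract}

\section{Introduction}

A {\it card} of a graph is an unlabeled induced subgraph, and the
{\it $j$-deck} lists the cards with $j$ vertices, with multiplicity. A graph
with $n$ vertices, or a parameter of such graphs, is {\it $\ell$-reconstructible}
when the $(n-\ell)$-deck determines it. For a property we say
{\it $\ell$-recognizable}. By the counting argument of Kelly~\cite{Kel}, the
$j$-deck tells us how often each graph with at most $j$ vertices occurs as a
subgraph, induced or not. Thus reconstruction becomes harder as $\ell$ grows.
Kelly~\cite{Kel} and Manvel~\cite{M74} proposed that for each $\ell$ all graphs
with at least some number $M_\ell$ of vertices are $\ell$-reconstructible;
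see~\cite{KW} for a survey.

N\'ydl~\cite{N92} showed that $M_\ell$ cannot be linear in $\ell$. Individual
properties often behave better. Groenland, Johnston, Scott, and Tan~\cite{GJST}
proved that connectedness is $\ell$-recognizable when $n\ge10\ell$, and
Kostochka, Nahvi, West, and Zirlin~\cite{KNWZ} found the sharp threshold
$n\ge2\ell+1$ for acyclicity (with one small exception). For the chromatic
number $\chi$, Tutte~\cite{T79} proved $1$-reconstructibility. Groenland et
al.\ raised the question of smaller cards.

\begin{problem}[{\rm\cite{GJST}}]\label{prob}
How large must the cards be for the deck of an $n$-vertex graph to determine
whether the graph is $k$-colorable, and hence to determine its chromatic number?
\end{problem}

We determine the answer asymptotically for the chromatic number. It follows from
a lower bound for each $k$.

\begin{theorem}\label{mainthm}
If $k\ge3$ and $n/k+5k2^k\le\ell<n$, then there are two $n$-vertex graphs with
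the same $(n-\ell)$-deck whose chromatic numbers are $k$ and $k+1$.
\end{theorem}

\begin{corollary}\label{maincor}
The least $j$ such that the $j$-deck determines the chromatic number of every
$n$-vertex graph is at least $n-(1+o(1))n/\log_2n$. In particular, it is
asymptotic to $n$, and no linear threshold $n\ge C\ell$ makes the chromatic
number $\ell$-reconstructible.
\end{corollary}

To our knowledge, the best earlier lower bound on the size of the cards was
about $n/2$, both for $\chi$ and for each fixed $k$. It comes from the result of
Spinoza and West~\cite{SW} that $P_{2\ell}$ and $C_{\ell+1}+P_{\ell-1}$ have the
same $\ell$-deck; take $\ell$ even and join both graphs to $K_{k-2}$.
Corollary~\ref{maincor} also gives N\'ydl's theorem the explicit form
$M_\ell\ge(1-o(1))\ell\log_2\ell$, if $M_\ell$ exists.

The coefficient $k$ in Theorem~\ref{mainthm} is correct for graphs that are
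close to regular. Let $h(G)$ be the minimum of $\sum_{v}\C{d_G(v)-d}$ over
integers $d$, so $h(G)=0$ exactly when $G$ is regular.

\begin{theorem}\label{regthm}
Fix $k\ge3$.

{\rm(a)} If $G$ has $n$ vertices, where $n\ge20$ and $n>k(\ell+h(G)-1)$, then
the $(n-\ell)$-deck of $G$ determines whether $G$ is $k$-colorable.

{\rm(b)} There is a constant $c_k$ such that for all large $\ell$, with
$n=k\ell-c_k$, some two $(3k-3)$-regular $n$-vertex graphs have the same
$(n-\ell)$-deck although only one is $k$-colorable.
\end{theorem}

Thus Problem~\ref{prob} is solved for regular graphs up to an additive constant
depending on $k$. For unrestricted graphs and fixed $k$, Groenland et al.\
suggested that cards with $c(k)n$ vertices may suffice for some $c(k)<1$. We do
not settle that question. Our results show that $c(k)\ge1-1/k$ is necessary, and
they suggest that this value is asymptotically correct.

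\begin{conjecture}
For fixed $k\ge3$, the threshold on $n$ for $\ell$-recognizability of
$k$-colorability is $(k+o(1))\ell$.
\end{conjecture}

For unrestricted graphs we prove only that $k$-colorability is
$\ell$-recognizable when $\ell<k$. This suffices to extend Tutte's result on the
chromatic number to $\ell=2$. Tutte also showed that Hamiltonicity is
$1$-recognizable, and our construction applies there as well.

\begin{theorem}\label{hamthm}
For large $n$ and some $\ell$ in $O(n\log\log n/\log n)$, a Hamiltonian and a
non-Hamiltonian $n$-vertex graph have the same $(n-\ell)$-deck.
\end{theorem}

Our arguments have parallels with the two main devices of~\cite{KNWZ}. The first is {\it marking}, which
bounds the number of centers of certain subtrees by assigning to them distinct
vertices among the $\ell$ outside a card. In our pigeonhole
argument, the vertices outside a card mark places where the graph can
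be cut and reassembled. The second, which goes back to Greenwell and
Hemminger~\cite{GH}, counts maximal objects through the smaller objects that
they contain. It gives Theorem~\ref{regthm}(a).

The existence of nonisomorphic graphs with the same $\lfloor cn\rfloor$-deck for
each $c<1$ is due to N\'ydl~\cite{N92}; what is new here is that coloring and
Hamiltonicity can separate such graphs. Hiding the parity of a twist is the idea
of Cai, F\"urer, and Immerman~\cite{CFI}. Ivanov~\cite{Iv} used a gadget
invariant under an alternating group to obtain graphs sharing most of their
$(n-1)$-vertex cards. Our gadgets have that symmetry, but they must also let a
coloring or a spanning cycle detect the parity.

Section~\ref{Stools} gives a general method for producing equal decks, and
Section~\ref{Scolor} applies it to prove Theorem~\ref{mainthm}. We prove
Theorem~\ref{regthm} in Section~\ref{Sreg}, treat $\ell<k$ in
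Section~\ref{Ssmall}, and prove Theorem~\ref{hamthm} in Section~\ref{Sham}.

\section{Cables, Gadgets, and Marking}\label{Stools}

Throughout, $k\ge3$ and $[k]=\{1,\dots,k\}$. We write $A_k$ for the group of
even permutations of $[k]$ and compose permutations from right to left. Our
graphs consist of a long part with full symmetry and a small part with only half
as much.

\begin{definition}
A {\it cable} of length $N$, where $N\ge2$, is a graph with vertex set
$[N]\times[k]$ satisfying two conditions. Vertices $(i,a)$ and $(j,b)$ are
nonadjacent when $\C{i-j}\ge2$. Otherwise, their adjacency depends only on $i$,
on $j$, and on whether $a=b$. The set $\{i\}\times[k]$ is {\it layer} $i$.

A {\it gadget} is a graph $Y$ with an independent set of $2k$ {\it terminals}
$p_1,\dots,p_k,x_1,\dots,x_k$, together with an action of $A_k$ by
automorphisms in which each $\alpha$ fixes every $p_a$ and sends $x_a$ to
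$x_{\alpha(a)}$. The {\it size} of $Y$ is the number of nonterminal vertices.

Given a cable, a gadget, and a permutation $\pi$ of $[k]$, form $G_\pi$ by
identifying $(1,a)$ with $p_a$ and $(N,a)$ with $x_{\pi(a)}$, for all $a\in[k]$.
\end{definition}

With $X$ denoting the set of nonterminal vertices of the gadget, we view all the
graphs $G_\pi$ as having vertex set $([N]\times[k])\cup X$.

\begin{lemma}\label{twotypes}
If $\alpha\in A_k$, then $G_{\alpha\pi}\cong G_\pi$.
\end{lemma}
\begin{proof}
Apply $\alpha$ to $X$ and fix the cable. For $y\in X$, the edge $yp_a$ is in the
gadget if and only if $\alpha(y)p_a$ is, and $yx_{\pi(a)}$ is in the gadget if
and only if $\alpha(y)x_{\alpha\pi(a)}$ is. Edges within $X$ and within the
cable are also preserved.
\end{proof}

Hence there are at most two isomorphism classes, one for each parity of $\pi$.
The next lemma shows that a card cannot reveal the parity unless it omits at
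most one vertex from each layer.

\begin{lemma}\label{marking}
If the cable has length $N$, the gadget has size $s$, and $N+s<\ell<n$, where
$n=kN+s$, then all the graphs $G_\pi$ have the same $(n-\ell)$-deck.
\end{lemma}
\begin{proof}
Consider a pair $(\pi,U)$, where $U$ is a set of $\ell$ vertices; it specifies
the card $G_\pi-U$. Let each vertex of $U-X$ {\it mark} the layer containing it.
There are more than $N$ marks, so some layer is marked twice. Let $i$ be the
first such layer, and let $a$ and $b$ be the two least indices with
$(i,a),(i,b)\in U$. Let $\tau$ be the transposition of $a$ and $b$. Define
$\theta$ to send $(j,c)$ to $(j,\tau(c))$ when $j>i$ and to fix all other
vertices.

We claim that $\theta$ is an isomorphism from $G_\pi-U$ to
$G_{\pi\tau}-\theta(U)$. It preserves adjacency within the first $i$ layers and
within the remaining layers. Edges joining these two parts of the cable join
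layers $i$ and $i+1$. If $(i,c)\notin U$, then $\tau$ fixes $c$, so $c=e$ if and
only if $c=\tau(e)$. Thus adjacency between $(i,c)$ and $(i+1,e)$ is preserved.

Since $\theta$ fixes $X$ and layer $1$, it remains to check pairs joining $X$ to
layer $N$. A vertex $(N,c)$ outside $U$ is sent to $(N,\tau(c))$. This holds
even when $i=N$, since then $\tau(c)=c$. The vertex $(N,c)$ in $G_\pi$ and the
vertex $(N,\tau(c))$ in $G_{\pi\tau}$ are both identified with $x_{\pi(c)}$, so
they have the same neighbors in $X$. This proves the claim.

The sets $U$ and $\theta(U)$ agree on the first $i$ layers and hence yield the
same $i$, $a$, and $b$. Therefore $(\pi,U)\mapsto(\pi\tau,\theta(U))$ is an
involution that changes the parity of the permutation and preserves the card.
The union of the decks of $G_\pi$ over even $\pi$ thus equals the union over odd
$\pi$. By Lemma~\ref{twotypes}, each union consists of $k!/2$ copies of a single
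deck, so the two decks are equal.
\end{proof}

\section{Detecting Parity by Coloring}\label{Scolor}

We need a cable that carries colors from one end to the other and a gadget that
tests the order in which they arrive.

\begin{definition}
In the {\it coloring cable}, distinct vertices $(i,a)$ and $(j,b)$ are adjacent
when $\C{i-j}\le1$ and $a\ne b$. For a permutation $\pi$, let $f_\pi$ be the
coloring of the terminals that gives color $a$ to both $p_a$ and $x_{\pi(a)}$.
A gadget is a {\it parity test} if $f_\pi$ extends to a proper $k$-coloring of
the gadget exactly when $\pi$ is even.
\end{definition}

\begin{lemma}\label{transmit}
If $G_\pi$ is formed from the coloring cable and a parity test, then $G_\pi$ is
$k$-colorable if and only if $\pi$ is even.
\end{lemma}
\begin{proof}
Layer $1$ is a clique, so in a proper $k$-coloring we may name the colors so
that $(1,a)$ has color $a$. Since $(i+1,a)$ is adjacent to all of layer $i$
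except $(i,a)$, induction gives color $a$ to every $(i,a)$. This coloring of the
cable is proper, and on the terminals it is $f_\pi$.
\end{proof}

A test with a separate part for each permutation would have size at least $k!$.
We obtain a smaller one by computing the parity one element at a time.

\begin{lemma}\label{test}
There is a parity test of size at most $(4k+2)2^k$. Moreover, when $\pi$ is odd,
$f_\pi$ extends to a proper $(k+1)$-coloring of it.
\end{lemma}
\begin{proof}
An {\it oriented set} is an ordering of a subset of $[k]$, where two orderings
are considered equal if they differ by an even permutation. For an oriented set
$\sigma$ and $i\notin\sigma$, let $\sigma i$ be the oriented set obtained by
appending $i$. Note that $\sigma i=\sigma'i$ if and only if $\sigma=\sigma'$.
Let $\omega$ be the oriented set consisting of the odd orderings of $[k]$. The
group $A_k$ acts on oriented sets entry by entry, fixing $\nul$ and $\omega$.

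To give a vertex the {\it list} $L$ means to make it adjacent to $p_a$ for all
$a\in[k]-L$. In a proper $k$-coloring extending $f_\pi$, its color must lie in
$L$. For each oriented set $\sigma$, create a vertex $t_\sigma$. Give $t_\nul$
the list $\{1\}$, give $t_\omega$ the list $\{2\}$, and give the others the list
$\{1,2\}$.

For each pair $(\sigma,i)$ with $i\notin\sigma$, create a vertex $z_{\sigma,i}$
with list $\{1,2,3\}$, adjacent to $t_\sigma$ and $t_{\sigma i}$. With
$j=\C\sigma+1$, join $x_i$ to $z_{\sigma,i}$ by a path whose internal vertices
are new and have the following lists, in order from $x_i$:
$$
\begin{array}{ll}
\{j,b\},\ \{b,3\}&\mbox{if $j\ne3$, where $b$ is the least element of
$\{1,2\}-\{j\}$;}\\[2pt]
\{3,1\},\ \{1,2\},\ \{2,3\}&\mbox{if $j=3$.}
\end{array}
$$
If $x_i$ has color $j$, then each internal vertex is forced to take the second
color in its list. This forbids color $3$ at $z_{\sigma,i}$ and allows $1$ and
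$2$. If $x_i$ does not have color $j$, then all internal vertices but the last
can take the first color in their lists. Both colors then remain available at
the last, so the path imposes no restriction on $z_{\sigma,i}$.

The action of $A_k$ on pairs $(\sigma,i)$ preserves all lists, so we have built a
gadget. There are at most $2^{k+1}$ oriented sets and at most $k2^k$ pairs
$(\sigma,i)$, each pair contributing at most four vertices. Hence the size is at
most $(4k+2)2^k$.

Now fix $\pi$, and call $(\sigma,i)$ {\it active} if $i=\pi(\C\sigma+1)$. For an
inactive pair, $z_{\sigma,i}$ can take color $3$. For an active pair, it must
take color $1$ or $2$, which is possible exactly when $t_\sigma$ and
$t_{\sigma i}$ have the same color. Thus $f_\pi$ extends if and only if the
vertices $t_\sigma$ can be colored from their lists so that $t_\sigma$ and
$t_{\sigma i}$ agree for each active pair.

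Let $\sigma_j$ be the oriented set $(\pi(1),\dots,\pi(j))$, with $\sigma_0=\nul$.
The pairs $(\sigma_j,\pi(j+1))$ are active, so color $1$ is forced on all of
$t_{\sigma_0},\dots,t_{\sigma_k}$. When $\pi$ is odd we have $\sigma_k=\omega$,
and $f_\pi$ does not extend.

Conversely, give color $1$ to these $k+1$ vertices and color $2$ to every other
$t_\sigma$. For an active pair $(\sigma,i)$ with $\C\sigma=j$, we have
$\sigma_{j+1}=\sigma_ji$. Hence $\sigma i=\sigma_{j+1}$ if and only if
$\sigma=\sigma_j$, and $t_\sigma$ and $t_{\sigma i}$ agree. When $\pi$ is even,
all lists are respected. When $\pi$ is odd, only the list of $t_\omega$ is
violated, and we recolor $t_\omega$ with $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Add fewer than $k$ pendant vertices at $p_1$ to the gadget of Lemma~\ref{test}
so that its size $s$ is congruent to $n$ modulo $k$. It remains a parity test,
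and $s<(4k+2)2^k+k\le5k2^k$. Let $N=(n-s)/k$. The hypothesis gives
$n-s>n/k>5\cdot2^k>2k$, so $N\ge2$. Also $N+s<n/k+5k2^k\le\ell$.

Use the coloring cable of length $N$. By Lemma~\ref{marking}, all the graphs
$G_\pi$ have the same $(n-\ell)$-deck. Each contains $K_k$. By
Lemmas~\ref{transmit} and~\ref{test}, the chromatic number of $G_\pi$ is $k$
when $\pi$ is even and $k+1$ when $\pi$ is odd.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor}]
Let $k=\lfloor\log_2n-4\log_2\log_2n\rfloor$. Since
$5k2^k\le5n/(\log_2n)^3$, Theorem~\ref{mainthm} applies for large $n$ with
$\ell=\lceil n/k+5k2^k\rceil=(1+o(1))n/\log_2n$.
\end{proof}

\section{Restricting to Nearly Regular Graphs}\label{Sreg}

A $k$-colorable graph has a color class with at least $n/k$ vertices. We delete
that class and try to infer from the deck that the deleted vertices are
independent. For this we count the edges leaving each copy of the remaining
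graph. As with the maximal subtrees counted in~\cite{KNWZ}, a copy together with
some of its leaving edges lies in a unique maximal such object. Here the maximal
objects may be too large to fit in a card, but they have few possible sizes.

We use the theorem of Groenland et al.~\cite{GJST} that the $j$-deck of an
$n$-vertex graph determines its degree list when $j\ge\sqrt{2n\ln(2n)}$.

\begin{lemma}\label{upper}
Let $G$ be a $k$-colorable graph with $n$ vertices, where $n\ge20$. For an
integer $d$, let $a=\sum_v\max\{d_G(v)-d,0\}$ and $b=\sum_v\max\{d-d_G(v),0\}$.
If $n-b>k(\ell+a-1)$, then every graph $H$ with the same $(n-\ell)$-deck as $G$
is $k$-colorable.
\end{lemma}
\begin{proof}
Since $n>3(\ell-1)$ and $n\ge20$, we have
$n-\ell\ge2(n-1)/3\ge\sqrt{2n\ln(2n)}$. Hence $G$ and $H$ have the same degree
list and the same number of edges.

For $U\subseteq V(G)$, let $b(U)$ be the contribution of $U$ to $b$. Over the
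classes of a proper $k$-coloring, the values $\C U-b(U)$ sum to $n-b$. Hence
some class $U$ satisfies $\C U-b(U)\ge\ell+a$. Let $F=G-U$ and $r=a+b(U)$, so
$\C{V(F)}+r\le n-\ell$. Let $\mu=\C{E(G)}-\C{E(F)}$. Since $U$ is independent,
$\mu$ is the sum of the degrees in $U$, and so $\mu\ge d\C U-b(U)$.

Let $J$ be $G$ or $H$, and let $B$ be a vertex set inducing a copy of $F$ in
$J$. If $J-B$ has $x$ edges, then exactly $\mu-x$ edges leave $B$. The degrees
in $J$ of the $\C U$ vertices outside $B$ therefore sum to $\mu+x$. This sum is
at most $d\C U+a$, so $0\le x\le r$. Let $m_x(J)$ be the number of such sets $B$
for which $J-B$ has $x$ edges.

Let $s_t(J)$ count the pairs $(B,T)$ such that $B$ induces a copy of $F$ and $T$
is a set of $t$ edges leaving $B$. Grouping the pairs by $B$ yields
$$
s_t(J)=\sum_{x=0}^r\binom{\mu-x}{t}m_x(J).
$$
For $t\le r$, each pair occupies at most $n-\ell$ vertices. We can count the
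pairs according to the subgraph induced by the vertices they occupy, so the deck
determines $s_t(J)$. For $0\le t\le r$, the polynomials $\binom{\mu-x}{t}$ in
$x$ have degrees $0,\dots,r$. Hence these $r+1$ equations determine
$m_0(J),\dots,m_r(J)$.

We conclude that $m_0(H)=m_0(G)\ge1$. Thus $H$ has an independent set whose
deletion leaves the $(k-1)$-colorable graph $F$.
\end{proof}

For sharpness we need regular examples. Interior vertices of the coloring cable
have degree $3k-3$, and those in its end layers have degree $2k-2$. It therefore
suffices to adjust the degrees in the gadget without losing its symmetry.

\begin{lemma}\label{regtest}
There is a parity test in which the terminals have degree $k-1$ and all other
vertices have degree $3k-3$.
\end{lemma}
\begin{proof}
Let $D=3k-3$. To place a {\it fan} at a vertex $y$, add a clique of $k-1$
vertices and $2k-2$ further vertices called {\it outputs}, and make the clique
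completely adjacent to $y$ and to the outputs. The vertices of the clique have
degree $D$. In a proper $k$-coloring all outputs have the color of $y$, and any
color at $y$ extends to the fan.

Let $Y$ be a parity test. We replace each $y\in V(Y)$ with a tree of fans.
Begin with the vertex $y$, also called $(y,\nul)$, and no edges. In this proof,
$\sigma$ denotes a sequence of distinct elements of $[k]$. When $\sigma$ has
length less than $k$, place a fan at $(y,\sigma)$, and for each $i\notin\sigma$
name one of its outputs $(y,\sigma i)$.

When $\sigma$ has length $k$, choose an order for the neighbors of $y$ in $Y$.
Since $A_k$ acts freely on sequences of length $k$, we can make these choices so
that each $\alpha\in A_k$ carries the order for $(y,\sigma)$ to the order for
$(\alpha(y),\alpha(\sigma))$. Place one fan for each neighbor in turn, the first
at $(y,\sigma)$ and each later one at an output of its predecessor. In the fan
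for the neighbor $y'$, reserve a set $R(y,\sigma,y')$ of $k-1$ outputs at which
no fan is placed. Finally, for each edge $yy'$ of $Y$ and each $\sigma$ of
length $k$, make $R(y,\sigma,y')$ completely adjacent to $R(y',\sigma,y)$.

The action of $A_k$ extends to the new graph by carrying fans to corresponding
fans. In a proper $k$-coloring, all outputs arising from $y$ have the color of
$y$. Hence a coloring of the terminals extends to the new graph if and only if
it extends to $Y$. The terminals have degree $k-1$, and every other vertex has
degree $k-1$, $2k-2$, or $D$.

It remains to raise degrees in steps of $k-1$. To {\it double} at a vertex $v$,
take a new copy of $K_{D,D}$ and replace one of its edges with a path of length
$2$ through $v$. If $k$ is odd, then doubling $(k-1)/2$ times at $v$ raises its
degree by $k-1$. If $k$ is even, then give $v$ exactly $k-1$ new neighbors and
double $(D-1)/2$ times at each of them. In both cases the added vertices have
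degree $D$. Every added block is $3$-colorable, so $k$-colorings still extend.
Performing this step as often as needed at each nonterminal vertex preserves the
symmetry and completes the gadget.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{regthm}]
For (a), choose $d$ attaining $h(G)$, so $a+b=h(G)$ in Lemma~\ref{upper}. The
hypothesis implies $n-b>k(\ell+a-1)$. As in that lemma, any $H$ with the same
deck has the same degree list, so the lemma applies to whichever of $G$ and $H$
is $k$-colorable.

For (b), let $s$ be the size of the gadget in Lemma~\ref{regtest}, and use the
coloring cable of length $\ell-s-1$. Each $G_\pi$ is $(3k-3)$-regular with
$k\ell-c_k$ vertices, where $c_k=(k-1)s+k$. Lemmas~\ref{marking}
and~\ref{transmit} complete the proof.
\end{proof}

\section{The Case $\ell<k$}\label{Ssmall}

When fewer than $k$ vertices are deleted, no condition on degrees is needed. The
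argument combines the expansion of Whitney~\cite{W32} with the counting of
disconnected subgraphs used by Tutte~\cite{T79} and Kocay~\cite{Koc} for
$\ell=1$. The {\it rank} of a graph is its number of vertices minus its number
of components.

\begin{lemma}\label{rank}
If $F$ has no isolated vertices and has rank less than $n-\ell$, then the
$(n-\ell)$-deck of $G$ determines the number $c(F)$ of subgraphs of $G$, not
necessarily induced, that are isomorphic to $F$.
\end{lemma}
\begin{proof}
We use induction on $\C{V(F)}$. A connected such $F$ has at most $n-\ell$
vertices, so Kelly's argument applies. Otherwise, write $F$ as the disjoint
union of nonempty graphs $F_1$ and $F_2$. Grouping pairs of copies of $F_1$ and
$F_2$ by their union gives $c(F_1)c(F_2)=\sum_K\gamma_Kc(K)$, where the
coefficients $\gamma_K$ do not depend on $G$ and $\gamma_F>0$. Each other graph
$K$ that occurs has fewer vertices than $F$, no isolated vertices, and rank at
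most that of $F$. The induction hypothesis applies to these graphs and to $F_1$
and $F_2$, so the equation yields $c(F)$.
\end{proof}

\begin{theorem}\label{small}
For $\ell<k\le n$, the $k$-colorability of $n$-vertex graphs is
$\ell$-recognizable. For $n\ge6$, the chromatic number is $2$-reconstructible.
\end{theorem}
\begin{proof}
The chromatic polynomial of $G$ is $\sum_{A\subseteq E(G)}(-1)^{\C A}q^{n-r(A)}$,
where $r(A)$ is the rank of the graph formed by $A$~\cite{W32}. By
Lemma~\ref{rank}, the deck determines the coefficient of $q^j$ for $j>\ell$. The
polynomial also equals $\sum_ja_jq(q-1)\cdots(q-j+1)$, where $a_j$ counts the
partitions of $V(G)$ into $j$ nonempty independent sets. Working down from
$j=n$, we obtain $a_j$ for all $j>\ell$. Finally, $G$ is $k$-colorable if and
only if $a_k>0$.

When $\ell=2$, this handles every $k\ge3$. Manvel~\cite{M74} proved that
bipartiteness is $2$-recognizable for $n\ge6$, and the deck shows whether there
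are any edges.
\end{proof}

\section{Hamiltonian Cycles}\label{Sham}

We now use the {\it plain cable}, which consists of the $k$ disjoint paths
$(1,a),\dots,(N,a)$. Our gadget is assembled from copies of the exclusive-or
device of Garey, Johnson, and Tarjan~\cite{GJT}.

\begin{definition}
A {\it switch} consists of paths $u_1u_2u_3u_4$ and $v_1v_2v_3v_4$ and, for
$1\le j\le4$, a vertex $w_j$ adjacent to $u_j$ and $v_j$. Only
$u_1,u_4,v_1,v_4$ may have neighbors outside the switch.
\end{definition}

A Hamiltonian cycle in a larger graph uses both edges at each $w_j$. It cannot
use both $u_1u_2$ and $v_1v_2$, or both $u_2u_3$ and $v_2v_3$, since either
choice closes a $6$-cycle. Up to symmetry it therefore uses $v_1v_2$ and
$u_2u_3$, which forces $v_3v_4$. Thus it crosses the switch in a single spanning
path, with ends $u_1$ and $u_4$ ({\it mode $u$}) or with ends $v_1$ and $v_4$
({\it mode $v$}).

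\begin{lemma}\label{ham}
For every $n$, there is a gadget whose size is at most $7k\cdot k!$ and is
congruent to $n$ modulo $k$ such that, for the plain cable of any length
$N\ge3$, the graph $G_\pi$ is Hamiltonian if and only if $\pi$ has sign
$(-1)^{k-1}$.
\end{lemma}
\begin{proof}
Take an independent set $Z$ of $k!/2$ vertices. Add a path $P$ that starts at
$p_1$ and has between $1$ and $k$ new vertices, the last adjacent to all of $Z$;
its length is chosen to meet the congruence. For $\rho\in A_k$ and $b\in[k]$,
take a switch $S(\rho,b)$ and attach it as follows.
\begin{itemize}
\item Join its vertex $u_1$ to $x_{\rho(b)}$.
\item Join its vertex $u_4$ to $p_b$ if $b>1$, and to all of $Z$ if $b=1$.
\item Join its vertex $v_4$ to the vertex $v_1$ of $S(\rho,b+1)$ if $b<k$, and
to all of $Z$ if $b=k$.
\item Join its vertex $v_1$ to all of $Z$ if $b=1$.
\end{itemize}
Let $\alpha\in A_k$ send $S(\rho,b)$ to $S(\alpha\rho,b)$ and fix $Z$ and $P$.
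This makes the graph a gadget, with size at most $(12k+1)k!/2+k$, which is at
most $7k\cdot k!$.

Let $C$ be a Hamiltonian cycle in $G_\pi$. Since $N\ge3$, it uses all edges of
the cable. The edges linking consecutive switches force
$S(\rho,1),\dots,S(\rho,k)$ to have the same mode. The terminal $x_1$ is
adjacent to one switch for each $\rho$ and uses exactly one edge of the gadget,
so exactly one $\rho$ has mode $u$. Let $\phi=\rho^{-1}\pi$. From $p_b$, the
cycle $C$ follows the cable to $x_{\pi(b)}$, crosses $S(\rho,\phi(b))$, and
reaches $p_{\phi(b)}$ if $\phi(b)\ne1$. A cycle of $\phi$ avoiding $1$ would
close $C$ without visiting $p_1$. Hence $\phi$ is a $k$-cycle, and $\pi$ has
sign $(-1)^{k-1}$.

Conversely, if $\pi$ has this sign, then choose $\rho\in A_k$ so that
$\rho^{-1}\pi$ is a $k$-cycle. The route just described covers the cable and the
switches for $\rho$ by one path from $p_1$ to the vertex $u_4$ of $S(\rho,1)$.
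For each of the other $k!/2-1$ elements of $A_k$, the switches in mode $v$ form
one path whose ends are adjacent to all of $Z$. Alternate these paths with the
vertices of $Z$, and return to $p_1$ along $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hamthm}]
Let $k$ be the largest integer with $7k^2\cdot k!\le n$, so $k$ is asymptotic to
$\log n/\log\log n$. The gadget of Lemma~\ref{ham} has size $s$ with $s\le n/k$.
Use the plain cable of length $N=(n-s)/k$, and let $\ell=\lceil2n/k\rceil$. For
large $n$ we have $N\ge3$ and $N+s<\ell<n$. By Lemma~\ref{marking} the graphs
for even and odd $\pi$ have the same $(n-\ell)$-deck, and by Lemma~\ref{ham}
exactly one of them is Hamiltonian.
\end{proof}

\end{document}
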